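\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\centerline{\Large\bf The shift of the critical temperature in Ising films}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} For the nearest-neighbour Ising model on a
slab of thickness $n$ in $\Z^d$, with free boundary conditions, we show that the
critical point differs from the bulk one by an amount of exact order $n^{-2}$ if
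$d\ge5$, and by $n^{-2}$ up to logarithmic factors if $d=4$. This proves Fisher's
finite-size scaling law $\lambda=1/\nu$ for the shift exponent in all dimensions
$d\ge4$. For $d=3$ we prove that the shift is $O(n^{-2/3})$.
\par}

\bigskip

\section{Introduction}

Consider the nearest-neighbour Ising model with free boundary conditions on a
subset $U$ of $\Z^d$, $d\ge3$. If $U$ is finite, this is the probability measure
on $\{-1,1\}^U$ with weights proportional to
\[
\exp\Big(\beta\sum_{\{u,v\}\subset U,\ u\sim v}\sigma_u\sigma_v\Big),
\]
where $\beta\ge0$ and $u\sim v$ means that $u$ and $v$ are neighbours. Write
$\langle\cdot\rangle_{U,\beta}$ for the expectation and put
\[
G^U_\beta(x,y):=\langle\sigma_x\sigma_y\rangle_{U,\beta},
\]
with $G^U_\beta(x,y):=0$ unless $x,y\in U$. By Griffiths' inequalities $G^U_\beta$
is nonnegative and nondecreasing in both $U$ and $\beta$. For infinite $U$ it is
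defined as the increasing limit over finite subsets. The critical point of $U$ is
\[
\beta_c(U):=\sup\Big\{\beta:\ \sup_{x\in U}\sum_{y\in U}G_\beta^U(x,y)<\infty\Big\},
\]
and $\beta_c:=\beta_c(\Z^d)$. We are interested in the slabs
\[
S_n^s:=\Z^s\times\{-n,\dots,n\}^{d-s},\qquad 2\le s\le d-1 .
\]
The case $s=d-1$ describes a film. For $\Z^d$ and for slabs, $\beta_c(U)$ is also
the threshold for spontaneous magnetization, by sharpness of the phase transition
(see \cite{ABF,DT}; the arguments apply to graphs with finitely many vertex
orbits). Our proofs use only the definition above.

The finite-size scaling theory of Fisher \cite{F} and Fisher and Barber \cite{FB}
predicts that a film orders when its thickness is comparable to the bulk
correlation length. In other words, one should have
\begin{equation}\label{fisher}
\beta_c(S_n^s)-\beta_c=n^{-\lambda+o(1)},\qquad \lambda=1/\nu,
\end{equation}
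where $\nu$ is the exponent of the bulk correlation length. The number $\lambda$
is called the shift exponent. For $d=3$ it was studied by series expansions in
\cite{Al,CF}, and $1/\nu$ is believed to be about $1.59$. For $d\ge4$,
Duminil-Copin and Panis \cite{DP} proved that $\nu=1/2$.

That the shift tends to zero follows from Bodineau's slab theorem \cite{B}. A
shorter proof was found by Severo \cite{Se}, and an extension to real-valued spins
is given in \cite{GKPPS}. These theorems state no rate of convergence. For the
surface transition of the semi-infinite model, an exponential rate of
approximation by slabs is proved in \cite{GLMX}, but there the bulk is strictly
subcritical. As far as we know, (\ref{fisher}) had not been proved in any
dimension.

Throughout, $c$ and $C$ denote positive constants which depend only on $d$ and may
change from line to line. We prove the following.

\begin{theorem}\label{Tmain}
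Let $d\ge3$ and $2\le s\le d-1$. For all sufficiently large $n$,
\begin{align}
\frac{c}{n^2}\ \le\ &\beta_c(S_n^s)-\beta_c\ \le\ \frac{C}{n^2}, && d\ge5,\label{m5}\\
\frac{c}{n^2\log n}\ \le\ &\beta_c(S_n^s)-\beta_c\ \le\ \frac{C\log^4n}{n^2}, && d=4,\label{m4}\\
0\ \le\ &\beta_c(S_n^s)-\beta_c\ \le\ \frac{C}{n^{2/3}}, && d=3.\label{m3}
\end{align}
In particular, for every $d\ge4$ the shift exponent exists and $\lambda=2=1/\nu$.
\end{theorem}

\begin{remark}
For $d=3$ the theorem gives a power-law rate but does not prove (\ref{fisher}).
The exponent $2/3$ is not expected to be optimal, and we obtain a power-law lower
bound only conditionally (Remark \ref{Rlow}).
\end{remark}

The main difficulty lies in the upper bounds. They require control of the slab at
values $\beta>\beta_c$, where the bulk two-point function does not decay. The slab
has an infrared bound in its $s$ infinite directions, but for $s=2$ this bound is
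not integrable at the origin. We supplement it by a differential inequality of
Riccati type for sums of the two-point function along a line (Proposition
\ref{Pline}). Its proof telescopes an inequality of Ginibre along lattice lines,
a device used by Lebowitz and Pfister \cite{LP} for the surface tension. The two
estimates together bound the two-point function of a box pointwise, as long as a
slab of comparable thickness is disordered (Lemma \ref{Lpoint}). We can then run
the argument of Aizenman and Graham \cite{AG} inside the box and above $\beta_c$,
starting from the lower bounds of \cite{DP}. For $d\ge5$ this first gives a bound
with an extra logarithmic factor (Lemma \ref{Lrough}), which a second pass removes
(Proposition \ref{Psharp}).

Section \ref{s:aux} collects the known inequalities that we need and derives two
estimates for boxes. Theorem \ref{Tmain} is proved in Section \ref{s:proof}.

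\section{Auxiliary results and basic inequalities}\label{s:aux}

Let $|x|$ and $|x|_1$ be the maximum norm and the $\ell^1$ norm, let
$e_1,\dots,e_d$ be the coordinate vectors, and let $\Lambda_n:=\{-n,\dots,n\}^d$.
Put
\[
G_\beta(x):=G^{\Z^d}_\beta(0,x),\qquad \chi(\beta):=\sum_xG_\beta(x),\qquad
\langle A;B\rangle:=\langle AB\rangle-\langle A\rangle\langle B\rangle .
\]
A sum over $\{u,v\}$ runs over the edges of the set under consideration, and a sum
over $(u,v)$ runs over ordered pairs of neighbours. For finite $U$,
\begin{equation}\label{deriv}
\frac{d}{d\beta}G^U_\beta(x,y)=\sum_{\{u,v\}}\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle_{U,\beta}.
\end{equation}
We use three bounds on the terms of this sum. They are due to Lebowitz
\cite{L74}, to Ginibre \cite{G} (see also \cite{L77}), and to Aizenman and Graham
\cite{AG}, respectively.

\begin{lemma}\label{Lfour}
Let $U$ be finite and $G=G^U_\beta$. For all $x,y,u,v\in U$,
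\begin{align}
\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle&\le G(x,u)G(y,v)+G(x,v)G(y,u),\label{leb}\\
\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle&\ge\big|G(x,u)G(y,v)-G(x,v)G(y,u)\big|,\label{gin}\\
\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle&\ge G(x,u)G(y,v)+G(x,v)G(y,u)\label{ag}\\
&\quad-G(x,y)\big[G(x,u)G(x,v)+G(y,u)G(y,v)\big]\notag\\
&\quad-\tanh\beta\sum_{(z,w)}\langle\sigma_x\sigma_y;\sigma_z\sigma_w\rangle\,G(w,u)G(w,v).\notag
\end{align}
\end{lemma}

Since (\ref{gin}) is less familiar in this form, we recall its proof. Let
$\sigma'$ be an independent copy of $\sigma$ and $q_z:=\sigma_z\sigma'_z$. Given
$q$, the law of $\sigma$ is a ferromagnetic Ising measure. Hence
\[
\sigma_x\sigma_y\sigma_u\sigma_v(1-q_xq_y)(1-q_uq_v)(1\pm q_xq_u)
\]
has nonnegative expectation for either sign. Expanding the product gives
(\ref{gin}).

We also need the Simon--Lieb inequality \cite{Si,Li}: for finite $A\ni0$ and all
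$y\in\Z^d$,
\begin{equation}\label{sl}
G_\beta(y)\le G^A_\beta(0,y)+\beta\sum_{u\in A,\ v\notin A,\ u\sim v}G_\beta^A(0,u)\,G_\beta(y-v).
\end{equation}
It is usually stated for $y\notin A$ (see \cite{DT}), and in that form it holds on
any graph with ferromagnetic couplings. To get the case $y\in A$, attach to $y$ a
new vertex $y'\notin A$ by a single edge with coupling $\varepsilon$. Then apply
the usual form to $y'$, divide by $\tanh\varepsilon$, and let $\varepsilon\to0$.

\begin{lemma}\label{Lir} (see \cite{FSS})
Let $2\le s\le d$, let $F\subset\Z^{d-s}$ be finite, $U=\Z^s\times F$ and
$0<\beta<\beta_c(U)$. For a unit vector $f\in\R^F$ put
\[
K(z):=\sum_{a,b\in F}f_af_b\,G^U_\beta\big((0,a),(z,b)\big),\qquad
\widehat K(p):=\sum_{z\in\Z^s}K(z)e^{{\rm i}p\cdot z}.
\]
Then, for $p\in[-\pi,\pi]^s\setminus\{0\}$,
\[
0\le\widehat K(p)\le\Big(2\beta\sum_{j=1}^s(1-\cos p_j)\Big)^{-1}.
\]
\end{lemma}

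This is the infrared bound for the vector spins $(\sigma_{(z,a)})_{a\in F}$,
$z\in\Z^s$. The bound allows an arbitrary single-site measure, in which we include
the couplings inside $\{z\}\times F$. It passes from tori to the free state
because the Gibbs measure is unique when the two-point function is summable.

The next two lemmas concern the bulk.

\begin{lemma}\label{Lbulk} (see \cite{FSS,MMS} and \cite{A,AG})
For $\beta\le\beta_c$,
\begin{equation}\label{irx}
G_\beta(x)\le C(1+|x|)^{2-d}.
\end{equation}
For all sufficiently small $t>0$,
\begin{equation}\label{chi}
\chi(\beta_c-t)\le\frac Ct\quad(d\ge5),\qquad
\chi(\beta_c-t)\le\frac{C\log(1/t)}t\quad(d=4).
\end{equation}
\end{lemma}

Let $\mathcal A_k$ be the finite family of sets $A\ni0$ whose diameter in the
maximum norm is at most $2k$. Define
\[
\varphi_\beta(A):=\beta\sum_{u\in A,\ v\notin A,\ u\sim v}G^A_\beta(0,u),\qquad
L(\beta):=\inf\Big\{k\ge1:\ \min_{A\in\mathcal A_k}\varphi_\beta(A)<\tfrac12\Big\}.
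\]
If $\varphi_\beta(A)<1$ for some finite $A\ni0$, then $\beta<\beta_c$ (see
\cite{DT}).

\begin{lemma}\label{Ldp} (see \cite[Theorems 1.3 and 1.4]{DP})
Let $0<\beta\le\beta_c$. For $2\le|x|\le L(\beta)$,
\[
G_\beta(x)\ge\frac c{|x|^{d-2}}\quad(d\ge5),\qquad
G_\beta(x)\ge\frac c{|x|^2\log|x|}\quad(d=4).
\]
If $d=3$, there is a constant $k_0$ such that for $k_0\le k\le L(\beta)$,
\begin{equation}\label{dp3}
G_\beta(ke_1)\ge c\,\Big(\sum_{x\in\Lambda_{4k}}G_\beta(x)+k\sum_{j=0}^{4k}(j+2)G_\beta(je_1)\Big)^{-1}.
\end{equation}
\end{lemma}

We shall apply the reflection inequality of Messager and Miracle-Sol\'e \cite{MMS}
and Hegerfeldt \cite{H} to sets which are not symmetric, so we include its proof.

\begin{lemma}\label{Lmms}
Let $\theta$ be the reflection in a hyperplane $\{x_i=p\}$ with $2p\in\Z$, or
$\{x_i-x_j=p\}$ with $p\in\Z$. Let $\Pi_+$ and $\Pi_-$ be the two open
half-spaces, in either order. If $\theta(U\cap\Pi_-)\subset U$, then
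\begin{equation}\label{mms}
G^U_\beta(x,\theta y)\le G^U_\beta(x,y),\qquad x\in U\cap\Pi_+,\ y\in\Z^d\cap\Pi_+ .
\end{equation}
Consequently, if $U=\Lambda_m$ or $U=\Z^d$, then
\begin{equation}\label{mmsbox}
G^U_\beta(0,z)\le G^U_\beta(0,w)\qquad\text{whenever }|w|_1\le|z| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $U$ is finite and that $y\in U$, since both sides of
(\ref{mms}) vanish if $y\notin U$. Regard the model as one on $U\cup\theta U$,
with coupling $J_e=\beta$ if $e\subset U$ and $J_e=0$ otherwise. Then
$J_e\ge J_{\theta e}$ for every edge $e=\{u,v\}$ in the closure of $\Pi_+$. For
$z$ in this closure put $\xi_z=(\sigma_z+\sigma_{\theta z})/2$ and
$\zeta_z=(\sigma_z-\sigma_{\theta z})/2$. We have
\[
J_e\sigma_u\sigma_v+J_{\theta e}\sigma_{\theta u}\sigma_{\theta v}
=(J_e+J_{\theta e})(\xi_u\xi_v+\zeta_u\zeta_v)+(J_e-J_{\theta e})(\xi_u\zeta_v+\zeta_u\xi_v).
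\]
An edge joining $\Pi_+$ to $\Pi_-$ has the form $\{z,\theta z\}$, and
$\sigma_z\sigma_{\theta z}=2\xi_z^2-1$. So, up to an additive constant, the
exponent in the Ising weight is a polynomial in $(\xi,\zeta)$ with nonnegative
coefficients. The same is true of
$\sigma_x(\sigma_y-\sigma_{\theta y})=2(\xi_x+\zeta_x)\zeta_y$. Every monomial in
$(\xi,\zeta)$ has nonnegative mean under the uniform measure. Expanding the
exponential proves (\ref{mms}).

Now let $U=\Lambda_m$ or $\Z^d$, and $h:=G^U_\beta(0,\cdot)$. This function is
invariant under permutations and sign changes of the coordinates. The hypothesis
on $U$ holds for each of our reflections with $p>0$, if $\Pi_+$ is the side
containing $0$. The reflections in $\{x_i=p\}$ show that $h$ is nonincreasing in
each $|z_i|$. If $w_1\ge w_j\ge1$ with $j\ne1$, the reflection in
$\{x_1-x_j=w_1-w_j+1\}$ gives $h(w)\ge h(w+e_1-e_j)$. Therefore
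$h(w)\ge h(|w|_1e_1)\ge h(|z|e_1)\ge h(z)$.
\end{proof}

View $G_\beta^{\Lambda_n}$, $n\ge1$, as a symmetric matrix. Let $X_n(\beta)$ be
its largest eigenvalue, and let
\[
B_n(\beta):=\max_{x\in\Lambda_n}\sum_{y\in\Lambda_n}G_\beta^{\Lambda_n}(x,y)^2\ \ge1 .
\]
Both quantities are nondecreasing in $\beta$. The following is a finite-volume
form of the susceptibility estimate of \cite{AG}.

\begin{lemma}\label{Lbox}
If $\beta_c\le\beta_1\le\beta_c+1$, then
\[
\beta_1-\beta_c\le C\,\frac{B_n(\beta_1)}{X_n(\beta_c)} .
\]
\end{lemma}

\begin{proof}
Let $\beta\in[\beta_c,\beta_1]$, and omit $\beta$ and $n$ from the notation. The
matrix $G$ has positive entries. Hence $X$ is a simple eigenvalue, it is
differentiable in $\beta$, and it has a positive unit eigenvector $f$. By
(\ref{deriv}),
\[
2X'=\sum_{(u,v)}\sum_{x,y}f(x)f(y)\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle ,
\]
and all terms are nonnegative. For every $w$ we have
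$\sum_{(u,v)}G(w,u)G(w,v)\le2dB$. Thus (\ref{ag}) and $Gf=Xf$ give
\[
2X'\ge2X^2\sum_{(u,v)}f(u)f(v)-4dBX-4dBX'.
\]
If $u\sim v$, Griffiths' inequalities give
$G(v,x)\ge G(v,u)G(u,x)\ge\tanh\beta\;G(u,x)$, whence $f(v)\ge\tanh\beta\;f(u)$.
So $\sum_{(u,v)}f(u)f(v)\ge\tanh\beta_c$. It follows that $X'\ge cX^2/B-X$, and
therefore
\[
\Big(\frac1{X}\Big)'\le-\frac c{B_n(\beta_1)}+\frac1{X_n(\beta_c)} .
\]
Integrating over $[\beta_c,\beta_1]$ yields
$c(\beta_1-\beta_c)/B_n(\beta_1)\le2/X_n(\beta_c)$.
\end{proof}

Our last auxiliary result transfers Lemma \ref{Ldp} to boxes.

\begin{lemma}\label{LX}
For all sufficiently large $n$,
\[
X_n(\beta_c)\ge cn^2\quad(d\ge5),\qquad
X_n(\beta_c)\ge\frac{cn^2}{\log n}\quad(d=4),\qquad
X_n(\beta_c)\ge cn^{4/3}\quad(d=3).
\]
\end{lemma}

\begin{proof}
Let $k:=\lfloor n/4\rfloor$. The function
$\beta\mapsto\min_{A\in\mathcal A_k}\varphi_\beta(A)$ is continuous and increases
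from $0$ to $\infty$. Choose $\beta$ at which it equals $1/2$, and let $A$ attain
the minimum. Then $\beta<\beta_c$ and $L(\beta)>k$. Write $\chi=\chi(\beta)$,
which is finite. Summing (\ref{sl}) over $y$ gives
\[
\chi\le\sum_{y\in A}G_\beta^A(0,y)+\frac\chi2 .
\]
If $|x|\le n/2$ then $x+A\subset\Lambda_n$, so that
$\sum_yG^{\Lambda_n}_{\beta_c}(x,y)\ge\chi/2$. Testing on the constant vector, we
get $X_n(\beta_c)\ge c\chi$.

For $d\ge4$ it remains to sum the bounds of Lemma \ref{Ldp} over $2\le|x|\le k$.
Let $d=3$. By (\ref{irx}) and (\ref{mmsbox}),
\[
G_\beta(je_1)\le C\min\big(j^{-1},\ \chi j^{-3}\big),\qquad j\ge1 .
\]
Hence $\sum_{j\ge0}(j+2)G_\beta(je_1)\le C\chi^{1/2}$, and (\ref{dp3}) gives
\[
\frac{\chi}{k^3}\ge\frac c{\chi+k\chi^{1/2}} .
\]
So either $\chi^2\ge ck^3$ or $\chi^{3/2}\ge ck^2$. In both cases
$\chi\ge ck^{4/3}$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

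We begin with the lower bounds, for which it is enough to treat $s=d-1$.

\begin{lemma}\label{Llow}
For $n\ge1$ and $0<t\le\beta_c/2$,
\[
\beta_c(S_n^{d-1})-\beta_c\ge\frac c{n\sqrt{\chi(\beta_c-t)}}-t .
\]
\end{lemma}

\begin{proof}
Let $\beta_0:=\beta_c-t$ and $g(j):=\sum_{x:\,x_d=j}G_{\beta_0}(x)$. The Fourier
series of $g$ is $q\mapsto\widehat G_{\beta_0}(qe_d)$. By Lemma \ref{Lir} with
$s=d$,
\[
g(j)\le\frac1{2\pi}\int_{-\pi}^\pi\min\big(\chi(\beta_0),\,Cq^{-2}\big)\,dq
\le C\sqrt{\chi(\beta_0)} .
\]
For finite $U\subset S_n^{d-1}$ put $Y(\beta):=\max_x\sum_yG^U_\beta(x,y)$. Since
$U$ meets at most $2n+1$ of the hyperplanes $\{x_d=j\}$, we have
$Y(\beta_0)\le Cn\sqrt{\chi(\beta_0)}$. The function $Y$ is Lipschitz, and
(\ref{deriv}) and (\ref{leb}) give $Y'\le2dY^2$ almost everywhere. Thus, for
$\beta\ge\beta_0$,
\[
\frac1{Y(\beta)}\ge\frac1{Cn\sqrt{\chi(\beta_0)}}-2d(\beta-\beta_0).
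\]
The right side does not depend on $U$. Whenever it is positive, we conclude that
$\beta\le\beta_c(S_n^{d-1})$.
\end{proof}

\begin{corollary}\label{Clow}
The lower bounds in (\ref{m5}) and (\ref{m4}) hold for $s=d-1$.
\end{corollary}

\begin{proof}
Fix $\varepsilon\in(0,1)$. Take $t=\varepsilon a_n$, where $a_n=n^{-2}$ if $d\ge5$
and $a_n=(n^2\log n)^{-1}$ if $d=4$. For large $n$ we have $\log(1/t)\le4\log n$.
In both cases Lemma \ref{Llow} and (\ref{chi}) give
\[
\beta_c(S_n^{d-1})-\beta_c\ge(c\sqrt\varepsilon-\varepsilon)\,a_n ,
\]
with $c$ independent of $\varepsilon$. It remains to choose $\varepsilon$ small.
\end{proof}

We turn to the upper bounds, for which it is enough to treat $s=2$. Let
$F\subset\Z^{d-2}$ be finite and $U=\Z^2\times F$. For $\beta<\beta_c(U)$ and
$a,b\in F$ set
\[
G_{ab}(i,j):=G^U_\beta\big((0,0,a),(i,j,b)\big),\qquad
\Gamma_\beta(a,b):=\sum_{j\in\Z}G_{ab}(0,j).
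\]
The function $G_{ab}(i,j)$ is even in $i$ and in $j$. It is unchanged if we
exchange $i$ with $j$, or $a$ with $b$. So $\Gamma_\beta$ is a symmetric matrix
whose entries are finite, nonnegative and nondecreasing in $\beta$. Let
$\|\Gamma_\beta\|$ be its operator norm on $\ell^2(F)$, which is its largest
eigenvalue. Everything that follows rests on the next estimate, which is uniform
in $F$.

\begin{proposition}\label{Pline}
For every $\beta<\beta_c(U)$,
\[
\|\Gamma_\beta\|\le\frac1{\beta_c(U)-\beta} .
\]
\end{proposition}

\begin{proof}
Let $f\in\R^F$ have nonnegative entries, and let $\beta'<\beta''<\beta_c(U)$. We
first show that
\begin{equation}\label{riccati}
f\cdot\Gamma_{\beta''}f-f\cdot\Gamma_{\beta'}f\ge\int_{\beta'}^{\beta''}\|\Gamma_\beta f\|^2\,d\beta .
\end{equation}
Insert (\ref{gin}) in (\ref{deriv}) for a finite subset of $U$, integrate in
$\beta$, and let the subset increase to $U$. By Fatou's lemma,
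\begin{equation}\label{flux}
G^U_{\beta''}(x,y)-G^U_{\beta'}(x,y)\ge\int_{\beta'}^{\beta''}\sum_{\{u,v\}}
\big|G^U_\beta(x,u)G^U_\beta(y,v)-G^U_\beta(x,v)G^U_\beta(y,u)\big|\,d\beta .
\end{equation}
Take $x=(0,0,a)$ and $y=(0,m,a')$ with $m\ge1$. Keep only the edges with
\[
u=(i,k,b),\quad v=(i,k+1,b),\qquad i\in\Z,\ \ 0\le k\le m-1,\ \ b\in F,
\]
and drop the absolute values. With $l:=m-1-k$, such an edge contributes
\[
G_{ab}(i,k)\,G_{a'b}(i,l)-G_{ab}(i,k+1)\,G_{a'b}(i,l+1).
\]
Multiply by $f_af_{a'}$ and sum over $a,a'\in F$ and $m\ge1$. The pair $(k,l)$
then runs over all pairs of nonnegative integers. All series converge absolutely
because $\beta''<\beta_c(U)$. In terms of $W_b(i,k):=\sum_af_aG_{ab}(i,k)$, the
integrand becomes
\begin{align*}
I(\beta):=&\ \sum_{b\in F}\sum_{i\in\Z}\Big[\Big(\sum_{k\ge0}W_b(i,k)\Big)^2-\Big(\sum_{k\ge1}W_b(i,k)\Big)^2\Big]\\
=&\ \sum_{b\in F}\sum_{i\in\Z}W_b(i,0)\sum_{k\in\Z}W_b(i,k).
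\end{align*}
In $f\cdot\Gamma_\beta f=\sum_{m\in\Z}\sum_{a,a'}f_af_{a'}G_{aa'}(0,m)$, the terms
$m$ and $-m$ are equal, and the term $m=0$ is nondecreasing in $\beta$. So the
left side of (\ref{riccati}) is at least $2\int_{\beta'}^{\beta''}I(\beta)\,d\beta$.

For $i\ge k\ge1$, apply (\ref{mms}) to the reflection in $\{x_1-x_2=i-k+1\}$,
which preserves $U$. This gives $G_{ab}(i,k)\ge G_{ab}(i+1,k-1)$. By iteration and
symmetry,
\[
W_b(i,k)\ge w_b(|i|+|k|),\qquad\text{where }w_b(r):=W_b(r,0).
\]
Since $w_b$ is even,
\[
2I(\beta)\ge2\sum_{b\in F}\sum_{i\in\Z}w_b(i)\Big(w_b(i)+\sum_{|r|>|i|}w_b(r)\Big)
\ge\sum_{b\in F}\Big(\sum_{r\in\Z}w_b(r)\Big)^2 .
\]
Finally, $G_{ab}(r,0)=G_{ab}(0,r)$, so that $\sum_rw_b(r)=(\Gamma_\beta f)_b$.
This proves (\ref{riccati}).

Put $y(\beta):=\|\Gamma_\beta\|$. Choose for $f$ a nonnegative unit eigenvector of
$\Gamma_{\beta'}$ with eigenvalue $y(\beta')$. For $\beta\ge\beta'$ we have
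$\Gamma_\beta f\ge y(\beta')f$ entrywise. Hence (\ref{riccati}) implies
\begin{equation}\label{step}
y(\beta'')\ge y(\beta')+(\beta''-\beta')\,y(\beta')^2 .
\end{equation}
Suppose that the proposition fails at some $\beta_0$. Then there is
$\varepsilon>0$ such that
$\beta_\infty:=\beta_0+(1+\varepsilon)/y(\beta_0)<\beta_c(U)$. The sequence
defined by
\[
\beta_{j+1}:=\beta_j+\frac{\varepsilon}{(1+\varepsilon)^{j}\,y(\beta_0)}
\]
increases to $\beta_\infty$. By (\ref{step}) and induction,
$y(\beta_j)\ge(1+\varepsilon)^jy(\beta_0)$. This contradicts
$y(\beta_\infty)<\infty$.
\end{proof}

Combining the proposition with the infrared bound, we obtain a pointwise estimate
that remains valid above $\beta_c$.

\begin{lemma}\label{Lpoint}
Let $\beta_c\le\beta<\beta_c(S^2_{3n})$ and $\kappa:=\beta_c(S_{3n}^2)-\beta$. For
$x,y\in\Lambda_n$ and $\rho:=1+|x-y|$,
\[
G_\beta^{\Lambda_n}(x,y)\le\frac C{\rho^{d-2}}\log\Big(1+\frac1{\kappa\rho}\Big).
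\]
\end{lemma}

\begin{proof}
Let $U:=S_{3n}^2$, $\ell:=\lfloor|x-y|/d\rfloor+1$ and
$Q:=\{0,\dots,\ell-1\}^d$. Then $\ell\ge\rho/d$ and $\ell-1\le n$. For
$u,v\in Q$ we have $|v-u|_1\le|y-x|$. Moreover,
$\Lambda_n\subset x+\Lambda_{2n}$ and $u+\Lambda_{2n}\subset U$. Hence, by
(\ref{mmsbox}),
\[
G_\beta^{\Lambda_n}(x,y)\le G_\beta^{\Lambda_{2n}}(0,y-x)\le G_\beta^{\Lambda_{2n}}(0,v-u)\le G_\beta^U(u,v).
\]
Let $f$ be the indicator of $\{0,\dots,\ell-1\}^{d-2}$, normalized to be a unit
vector, and let $K$ be as in Lemma \ref{Lir} with $s=2$. Averaging over
$u,v\in Q$ gives
\begin{equation}\label{avg}
G_\beta^{\Lambda_n}(x,y)\le\ell^{2-d}\,V,\qquad
V:=\frac1{\ell^4}\sum_{z,z'\in\{0,\dots,\ell-1\}^2}K(z-z').
\end{equation}
In Fourier variables,
\[
V=\int_{[-\pi,\pi]^2}\widehat K(p)D(p_1)D(p_2)\frac{dp}{(2\pi)^2},\qquad
D(q):=\Big|\frac1\ell\sum_{j=0}^{\ell-1}e^{{\rm i}jq}\Big|^2 .
\]
Here $D(q)\le\min(1,\pi^2(\ell q)^{-2})$ and $\int_{-\pi}^\pi D(q)\,dq=2\pi/\ell$.
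By Lemma \ref{Lir}, $0\le\widehat K(p)\le C|p|^{-2}$. By Proposition \ref{Pline},
for every $p_2$,
\begin{equation}\label{strip}
\int_{-\pi}^\pi\widehat K(p_1,p_2)\frac{dp_1}{2\pi}
=\sum_{j\in\Z}K(0,j)e^{{\rm i}jp_2}\le f\cdot\Gamma_\beta f\le\frac1\kappa .
\end{equation}

If $\kappa\ell\ge1$, we use $D(p_1)\le1$ and (\ref{strip}) to get
$V\le1/(\kappa\ell)$. If $\kappa\ell<1$, then (\ref{strip}) shows that the region
$|p|\le\kappa$ contributes at most $1$ to $V$. In that case
\[
V\le1+C\int_{\kappa<|p|\le1/\ell}\frac{dp}{|p|^2}+C\int_{|p|>1/\ell}\frac{dp}{\ell^2|p|^4}
\le C\Big(1+\log\frac1{\kappa\ell}\Big).
\]
In both cases $V\le C\log(1+1/(\kappa\ell))$. The lemma follows from (\ref{avg})
and $\ell\ge\rho/d$.
\end{proof}

From now on, let
\[
\delta_n:=\beta_c(S_{3n}^2)-\beta_c,\qquad \beta_1:=\beta_c+\delta_n/2 .
\]
Since $S^2_{3n}$ contains a copy of $\Z^2$, whose critical point is less than $1$,
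we have $0\le\delta_n<1$.

\begin{lemma}\label{Lrough}
For all sufficiently large $n$,
\[
\delta_n\le\frac C{n^{2/3}}\quad(d=3),\qquad
\delta_n\le\frac{C\log^4n}{n^2}\quad(d=4),\qquad
\delta_n\le\frac{C\log^2n}{n^2}\quad(d\ge5).
\]
\end{lemma}

\begin{proof}
We may assume that $\delta_n>n^{-2}$. Lemma \ref{Lbox} gives
\begin{equation}\label{master}
\delta_n\le C\,\frac{B_n(\beta_1)}{X_n(\beta_c)} .
\end{equation}
Lemma \ref{Lpoint}, applied at $\beta_1$ with $\kappa=\delta_n/2$, gives
\begin{equation}\label{bubble}
B_n(\beta_1)\le C\sum_{\rho=1}^{2n+1}\rho^{3-d}\log^2\Big(1+\frac2{\delta_n\rho}\Big).
\end{equation}

If $d=3$, the summand decreases in $\rho$, and so
\[
B_n(\beta_1)\le\frac C{\delta_n}\int_0^\infty\log^2\Big(1+\frac1r\Big)dr\le\frac C{\delta_n}.
\]
By (\ref{master}) and Lemma \ref{LX}, $\delta_n^2\le Cn^{-4/3}$.

If $d\ge4$, we bound the logarithm in (\ref{bubble}) by $C\log n$, using
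$\delta_n>n^{-2}$. This yields
\begin{equation}\label{Brough}
B_n(\beta_1)\le C\log^3n\quad(d=4),\qquad B_n(\beta_1)\le C\log^2n\quad(d\ge5).
\end{equation}
Again (\ref{master}) and Lemma \ref{LX} complete the proof.
\end{proof}

For $d\ge5$ the logarithmic factor in (\ref{Brough}) comes from short distances.
We now know that $\beta_1$ is very close to $\beta_c$, so at those distances we
can compare with the critical model instead.

\begin{proposition}\label{Psharp}
If $d\ge5$, then $\delta_n\le Cn^{-2}$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Assume again that $\delta_n>n^{-2}$. By (\ref{deriv}), (\ref{leb}) and the
Cauchy--Schwarz inequality, for $\beta\le\beta_1$ and $x,y\in\Lambda_n$,
\[
\frac d{d\beta}G^{\Lambda_n}_\beta(x,y)\le\sum_{(u,v)}G^{\Lambda_n}_\beta(x,u)\,G^{\Lambda_n}_\beta(y,v)\le2dB_n(\beta_1).
\]
Integrate over $[\beta_c,\beta_1]$, and use (\ref{irx}), (\ref{Brough}) and Lemma
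\ref{Lrough}. With $\rho=1+|x-y|$ we obtain
\[
G^{\Lambda_n}_{\beta_1}(x,y)\le\frac C{\rho^{d-2}}+\frac{C\log^4n}{n^2} .
\]
For fixed $x$ we use this bound at the points $y$ with $\rho\le n^{1/d}$, of which
there are at most $Cn$. At the other points we use
$G^{\Lambda_n}_{\beta_1}(x,y)\le C\rho^{2-d}\log n$, from Lemma \ref{Lpoint}. Thus
\[
B_n(\beta_1)\le C\sum_{\rho\ge1}\rho^{3-d}+\frac{C\log^8n}{n^3}+C\log^2n\sum_{\rho>n^{1/d}}\rho^{3-d}.
\]
As $d\ge5$, the first series converges and the last one is at most $Cn^{-1/d}$.
Hence $B_n(\beta_1)\le C$. Now (\ref{master}) and Lemma \ref{LX} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
For $2\le s\le d-1$ we have
\[
S^2_{3\lfloor n/3\rfloor}\subset S_n^s\subset S_n^{d-1}\subset\Z^d .
\]
Therefore
\[
0\le\beta_c(S_n^{d-1})-\beta_c\le\beta_c(S_n^s)-\beta_c\le\delta_{\lfloor n/3\rfloor}.
\]
The lower bounds follow from Corollary \ref{Clow}. The upper bounds follow from
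Lemma \ref{Lrough} if $d=3$ or $4$, and from Proposition \ref{Psharp} if $d\ge5$.
The last assertion holds because $\nu=1/2$ for $d\ge4$ by \cite{DP}.
\end{proof}

\begin{remark}\label{Rlow}
Let $d=3$, and suppose that $\chi(\beta_c-t)=O(t^{-\gamma})$ as $t\to0$ for some
$\gamma<2$. Lemma \ref{Llow}, with $t=\varepsilon n^{-2/(2-\gamma)}$ and
$\varepsilon$ small, then bounds $\beta_c(S_n^2)-\beta_c$ from below by a constant
multiple of $n^{-2/(2-\gamma)}$. The estimate that follows from \cite{AG} and the
infrared bound is the borderline case $\gamma=2$.
\end{remark}

\begin{remark}
Proposition \ref{Pline} alone shows that $\beta_c(S_n^2)\to\beta_c$. Indeed, test
$\Gamma_\beta$ on the constant vector, with $F=\{-n,\dots,n\}^{d-2}$ and
$\beta<\beta_c$. For fixed $m$, the proportion of $a\in F$ with
$(0,0,a)+\Lambda_m\subset S_n^2$ tends to $1$. Letting $n\to\infty$ and then
$m\to\infty$, we get
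\[
\sum_{x:\,x_1=0}G_\beta(x)\le\frac1{\lim_n\beta_c(S_n^2)-\beta}.
\]
The left side diverges as $\beta\uparrow\beta_c$, by monotone convergence and
Simon's bound $G_{\beta_c}(x)\ge c(1+|x|)^{1-d}$ (see \cite{Si}).
\end{remark}

\end{document}
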